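\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{defi}{\textbf{Definition}}[section]
\newtheorem{theo}[defi]{\textbf{Theorem}}
\newtheorem{lemma}[defi]{\textbf{Lemma}}
\newtheorem{prop}[defi]{\textbf{Proposition}}

\newcommand{\G}{\Gamma}

\title{Arbitrary parabolic groups acting on curves without cut point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{center}
{\footnotesize
{\bf Abstract.}
We give a short proof of Dahmani's theorem that every non-torsion finitely
generated group $H$ is a maximal parabolic subgroup of a relatively hyperbolic
group whose boundary is connected, locally connected, 1-dimensional and free of
global cut points. The group is $H*\mathbb{Z}/2\mathbb{Z}$, and the boundary is
obtained from a compactified tree by gluing ends in pairs. The proof applies to
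infinite torsion groups as well.
}
\end{center}

The cusp groups of a finite volume manifold of pinched negative curvature are
virtually nilpotent. Relatively hyperbolic groups obey no such restriction,
since a free product is hyperbolic relative to its factors. The boundary is then
totally disconnected, however, and one may wonder whether a well connected
boundary puts constraints on the parabolic subgroups.

F.~Dahmani \cite[Theorem 0.1]{Dpar} showed that a one-dimensional boundary
without cut point can have, as a maximal parabolic subgroup, any finitely
generated group with an element of infinite order. He left open whether this
element is needed. We give a simpler proof of his theorem, which also shows that
it is not.

\begin{theo}\label{theo;main}
Every infinite finitely generated group $H$ is a maximal parabolic subgroup of a
relatively hyperbolic group $\G$ whose Bowditch boundary is compact, connected,
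locally connected, of dimension $1$, and has no global cut point. One can take
$\G=H*\mathbb{Z}/2\mathbb{Z}$.
\end{theo}

The maximal parabolic subgroups of our example are the conjugates of $H$ and of
finitely many virtually cyclic groups. (The example of \cite{Dpar} has only the
conjugates of $H$, but the theorem stated there does not ask for this.)

The proof in \cite{Dpar} has two stages. An amalgam over an infinite cyclic
subgroup of $H$ gives a connected boundary that has cut points, and further
amalgams with surface groups remove them. It uses the Combination Theorem of
\cite{Dcomb} twice, the description of neighbourhoods in the boundaries built
there, and B.~Bowditch's theory of peripheral splittings \cite{Bper}. Today one
could shorten the topological part by quoting A.~Dasgupta and G.~C.~Hruska
\cite{DH}, who prove that connected boundaries are locally connected and that
their cut points come from splittings, but this is itself a deep theorem.

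We use none of these results. We write down the boundary directly, and all its
connectedness properties follow from one observation about a tree
(Lemma \ref{lem;key}). From the theory of relatively hyperbolic groups we need
only their dynamical characterisation, on which \cite{Dcomb} also rests.

Several of the ideas have a history. Gluing the two ends of axes in a tree, and
reading the connectedness of the quotient on a Whitehead graph, is due to
J.-P.~Otal \cite{Ot} for free groups. The method was developed by Bowditch
\cite{Bacc} and by C.~Cashen and N.~Macura \cite{CM}, and Lemma \ref{lem;key} is
a version, for vertices of infinite valence, of an argument found in \cite{CM}.
For free products, Whitehead graphs were introduced by V.~Guirardel and
C.~Horbez \cite{GH}, and the quotient spaces were studied in the torsion-free
case by M.~Clay and C.~Uyanik \cite{CU}. That such quotients are Bowditch
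boundaries is known in general (see \cite{Yang}); we check it by hand in our
case. Finally, the elements $ts$ below are modelled on the elements
$\sigma h_i$ that remove cut points in \cite{Dpar}. Our contribution is to use
them in $H*\mathbb{Z}/2\mathbb{Z}$, where the Whitehead graph is exactly a
Cayley graph of $H$, so that no amalgam is required.

Section 1 recalls the definitions. The compact space is constructed and studied
in Section 2, and identified as a boundary in Section 3.

\section{About geometrically finite actions}

Let a group $\G$ act by homeomorphisms on a perfect compact metrisable space
$M$. It is a \emph{convergence group} if every sequence of distinct elements has
a subsequence $(g_n)$ for which there are $p,q\in M$ with $g_n\to p$ uniformly
on compact subsets of $M\setminus\{q\}$. This is equivalent to proper
discontinuity on the space of distinct triples \cite{Bconv}.

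\begin{defi}
A point $x\in M$ is a \emph{conical limit point} if there are elements
$g_n\in\G$ and points $p\neq q$ such that $g_nx\to p$, and $g_ny\to q$ for every
$y\neq x$. It is a \emph{bounded parabolic point} if its stabilizer acts
properly discontinuously and cocompactly on $M\setminus\{x\}$. The convergence
group is \emph{geometrically finite} if each point of $M$ is of one of these two
kinds.
\end{defi}

No point is of both kinds \cite{Tu}. Relative hyperbolicity and the boundary are
understood in the sense of \cite{Brel}, as in \cite{Dpar}, and we recognise them
by A.~Yaman's characterisation.

\begin{theo}(\cite{Yaman})\label{theo;yaman}
Let $\G$ be a finitely generated group acting as a geometrically finite
convergence group on a non-empty perfect compact metrisable space $M$. Assume
that the bounded parabolic points form finitely many orbits and have finitely
generated stabilizers. Then $\G$ is relatively hyperbolic, its maximal parabolic
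subgroups are these stabilizers, and its Bowditch boundary is equivariantly
homeomorphic to $M$.
\end{theo}

\section{A one-dimensional compact space without cut point}

{\it Proof of Theorem \ref{theo;main}. } Fix a finite symmetric generating set
$S$ of $H$ with $1\notin S$. Since $H$ is infinite, $|S|\geq 2$. Put
$\G=H*\langle t\mid t^2\rangle$.

\subsection{Straight lines in a tree}

Let $T$ be the tree with vertex set $\G/H$ in which $gH$ is joined to $gtH$, for
every $g\in\G$. It is the Bass-Serre tree of $\G$ with its vertices of valence
$2$ erased. Edges are oriented, and $\bar a$ denotes the reverse of $a$. Let $v$
be the vertex $H$, and $e$ the edge from $v$ to $tv$. Then $\G$ acts freely and
transitively on the edges, the reverse of $ge$ is $gte$, and the edges issuing
from $gv$ are the $ghe$, $h\in H$.

In a path without backtracking, the edge after $ge$ is therefore $gthe$ for a
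unique $h\in H\setminus\{1\}$, which we call the \emph{turn} between the two
edges. Turns are preserved by $\G$, and inverted when the path is reversed. A
path is \emph{straight} if all its turns are equal to one and the same element
of $S$. A \emph{straight line} is a bi-infinite straight path, taken up to
reversal. Its edges are $g(ts)^ne$, $n\in\mathbb{Z}$, for some $g\in\G$ and
$s\in S$, so the straight lines are the translates of the axes of the elements
$ts$. The definition gives three properties.

\begin{itemize}
\item[(L1)] Each edge lies on exactly $|S|$ straight lines, one for each turn.
\item[(L2)] Two consecutive edges lie on at most one straight line. Hence two
distinct straight lines overlap in at most one edge, and have no end in common.
\item[(L3)] The \emph{Whitehead graph} $W(w)$ of a vertex $w$ has for vertices
the edges issuing from $w$, two of them being adjacent if a straight line
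contains both. It is a copy of the Cayley graph of $(H,S)$: for $w=gv$, the
edges $ghe$ and $gh'e$ are adjacent exactly when $h^{-1}h'\in S$.
\end{itemize}

Let $Z$ be the set of vertices and ends of $T$. An edge $a$ separates $Z$ into
two parts, and the \emph{shadow} $U(a)$ is the part to which $a$ points. We give
$Z$ the topology generated by the shadows, known as the observers' topology.
Shadows are clopen (closed and open), since $U(\bar a)=Z\setminus U(a)$.
Directing all edges towards a point identifies $Z$ with the set of orientations
of $T$ in which no vertex has two outgoing edges. This is a closed subset of a
countable product of two-point sets, so $Z$ is compact, metrisable and totally
disconnected.

By compactness, a clopen set $A\subset Z$ is a finite union of finite
intersections of shadows. Hence it is \emph{supported} by every large enough
finite subtree $K$, in the following sense: two points that no edge of $K$
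separates are both in $A$ or both outside $A$.

\begin{defi}
Let $M$ be the quotient of $Z$ in which the two ends of each straight line are
identified, and let $\pi:Z\to M$ be the projection.
\end{defi}

The group $\G$ acts on $M$ by homeomorphisms. By (L2), a fibre of $\pi$ is a
vertex, or the pair of ends of a straight line, or a single end that belongs to
no straight line.

\begin{lemma}\label{lem;hausdorff}
The space $M$ is compact and metrisable. If a clopen set $A\subset Z$ contains
$\pi^{-1}(x)$, then $\pi(A)$ is a neighbourhood of $x$ with finite frontier.
\end{lemma}

{\it Proof. } Let $A'$ be the union of the fibres contained in $A$. A straight
line with exactly one end in $A$ contains an edge of a finite subtree supporting
$A$, so $A\setminus A'$ is finite by (L1). Thus $A'$ is open in $Z$, and
$\pi(A')$ is an open subset of $M$ containing $x$.

Given $y\neq x$, we can choose $A$ to contain $\pi^{-1}(x)$ and miss
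$\pi^{-1}(y)$. Then $\pi(A')$ and $\pi((Z\setminus A)')$ are disjoint
neighbourhoods of $x$ and $y$. So $M$ is a Hausdorff image of a compact
metrisable space, and is therefore compact and metrisable. Finally, for any $A$,
the set $\pi(A)$ is closed, so its frontier lies in the finite set
$\pi(A)\setminus\pi(A')$. $\square\smallskip$

\subsection{Connected subsets}

For a vertex $w$ and a finite set $F$ of vertices of $W(w)$, consider the clopen
set
$$N(w,F)\;=\;Z\setminus\bigcup_{a\in F}U(a)\;=\;\{w\}\;\cup
\bigcup_{a\in W(w)\setminus F}U(a).$$
In particular $Z=N(v,\emptyset)$, and $U(a)=N(w,\{\bar a\})$ if $a$ ends at $w$.
We call $F$, and also $N(w,F)$, \emph{admissible} if all the components of the
graph $W(w)\setminus F$ are infinite.

\begin{lemma}\label{lem;admissible}
If $F$ is empty, or a single vertex, or a pair of adjacent vertices, it is
admissible. The admissible sets $N(w,F)$ form a basis of the topology of $Z$.
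\end{lemma}

{\it Proof. } The graph $W(w)$ is infinite, connected, locally finite and
vertex-transitive. So each vertex $a\notin F$ lies on a bi-infinite geodesic, a
limit of longer and longer geodesic segments centred at $a$. A set $F$ of
diameter at most $1$ cannot meet this geodesic on both sides of $a$. This proves
the first assertion, and shows that shadows are admissible.

Shadows form a basis of neighbourhoods of each end, and the sets $N(w,F)$ form a
basis of neighbourhoods of the vertex $w$. Any finite $F$ becomes admissible
once we add to it the finite components of $W(w)\setminus F$, of which there are
finitely many. $\square\smallskip$

\begin{lemma}\label{lem;key}
If $N=N(w,F)$ is admissible, then $\pi(N)$ is connected.
\end{lemma}

{\it Proof. } Otherwise there is a non-constant continuous map $f:N\to\{0,1\}$
that factors through $\pi$. Let $K$ be a finite subtree containing $w$ and
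supporting $f^{-1}(0)$. Put $F_w=F$, and for any other vertex $u\in N$, let
$F_u$ consist of the edge issuing from $u$ towards $w$. Every $F_u$ is
admissible, and $N_u=N(u,F_u)$ is the part of $N$ lying beyond $u$, as seen from
$w$.

The map $f$ is not constant on $N_w$, but is constant on $N_u$ whenever
$u\notin K$. We can thus choose $u$ as far as possible from $w$ such that $f$ is
not constant on $N_u$. By this choice, $f$ has a constant value $c(a)$ on $U(a)$
for each $a\in W(u)\setminus F_u$.

If two such edges $a$ and $b$ are adjacent in $W(u)$, a straight line has one
end in $U(a)$ and the other in $U(b)$, so $c(a)=c(b)$. Hence $c$ is constant on
each component of $W(u)\setminus F_u$. A component is infinite, so it contains
an edge $a$ that is not in $K$. Then $f$ has the same value at the two
extremities of $a$, that is, $c(a)=f(u)$. It follows that $f$ equals $f(u)$ on
all of $N_u$, a contradiction. $\square\smallskip$

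\begin{prop}\label{prop;topology}
The space $M$ is connected, locally connected, of dimension $1$, and has no
global cut point.
\end{prop}

{\it Proof. } By Lemma \ref{lem;key}, $M=\pi(N(v,\emptyset))$ is connected. It
has more than one point, so its dimension is at least $1$.

Let $O$ be an open neighbourhood of $x\in M$. Around each point of
$\pi^{-1}(x)$, choose an admissible set contained in $\pi^{-1}(O)$, and let $A$
be the union of these one or two sets. By Lemmas \ref{lem;hausdorff} and
\ref{lem;key}, $\pi(A)\subset O$ is a connected neighbourhood of $x$ with finite
frontier. Thus $M$ is locally connected and has dimension at most $1$.

It remains to see that $M\setminus\{x\}$, the image of $Z\setminus\pi^{-1}(x)$,
is connected. In each case we write it as a union of sets that are connected by
Lemmas \ref{lem;admissible} and \ref{lem;key}.

If $\pi^{-1}(x)$ is a single end, let $(a_n)$ be the edges of a ray going to it.
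Then $M\setminus\{x\}$ is the increasing union of the sets $\pi(U(\bar a_n))$.

If $\pi^{-1}(x)$ is a vertex $w$, then $M\setminus\{x\}$ is the union of the
sets $\pi(U(a))$, $a\in W(w)$. Two of them meet when the edges are adjacent in
$W(w)$, and $W(w)$ is connected.

Suppose finally that $\pi^{-1}(x)$ is the pair of ends of a straight line
$\ell$. For each vertex $w$ of $\ell$, put $Y_w=N(w,\{a,b\})$, where $a$ and $b$
are the two edges of $\ell$ issuing from $w$. They are adjacent in $W(w)$, so
$Y_w$ is admissible. The sets $Y_w$ partition $Z\setminus\pi^{-1}(x)$. If $w$
and $w'$ are consecutive on $\ell$, the edge between them lies on a second
straight line, by (L1) and because $|S|\geq2$. By (L2), this line has one end in
$Y_w$ and the other in $Y_{w'}$. Thus $\pi(Y_w)$ meets $\pi(Y_{w'})$, and
$M\setminus\{x\}$ is connected. $\square\smallskip$

\section{The dynamics on this space}

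By Proposition \ref{prop;topology}, $M$ is perfect. We now check the other
hypotheses of Theorem \ref{theo;yaman}. Since $Z$ is compact and metrisable, the
next lemma shows that $\G$ is a convergence group on $M$.

\begin{lemma}\label{lem;convergence}
Let $(g_n)$ be distinct elements of $\G$ such that $g_nv\to\alpha$ and
$g_n^{-1}v\to\beta$ in $Z$. Then $g_n\to\pi(\alpha)$ uniformly on compact
subsets of $M\setminus\{\pi(\beta)\}$.
\end{lemma}

{\it Proof. } It suffices to prove that, for all clopen sets $A\ni\alpha$ and
$B\ni\beta$, one has $g_n(Z\setminus B)\subset A$ for large $n$. Equivalently,
we want $Z=A\cup g_nB$.

Let $K$ be a finite subtree containing $v$ and supporting both $A$ and $B$. For
large $n$ we have $g_nv\in A$ and $v\in g_nB$. Moreover $K$ and $g_nK$ then have
no common edge, because $\G$ acts freely on the edges. As $K$ supports $A$, all
the vertices of $g_nK$ are in $A$. As $g_nK$ supports $g_nB$, all the vertices
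of $K$ are in $g_nB$.

Now let $z\in Z$, and let $u$ be the first vertex of $K\cup g_nK$ on the
geodesic from $z$ to $v$. No edge of $K$ or of $g_nK$ separates $z$ from $u$.
Since $u$ is in $A$ or in $g_nB$, so is $z$. $\square\smallskip$

\begin{lemma}\label{lem;parabolic}
If $\pi^{-1}(x)$ is a vertex, or the pair of ends of a straight line, then $x$
is a bounded parabolic point. Its stabilizer $P$ is a conjugate of $H$ in the
first case, and is virtually cyclic in the second.
\end{lemma}

{\it Proof. } For a vertex $w$, the group $P$ is the stabilizer of $w$, and it
permutes the shadows $U(a)$, $a\in W(w)$, freely and transitively. For a
straight line $\ell$, the group $P$ is the stabilizer of $\ell$. It acts freely
on the edges of $\ell$, and contains a conjugate of some $ts$ that translates
$\ell$ by one step. So this element generates a subgroup of index at most $2$,
and $P$ permutes the sets $Y_w$ of the proof of Proposition \ref{prop;topology}
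transitively, with stabilizers of order at most $2$.

In both cases, $Z\setminus\pi^{-1}(x)$ is partitioned into compact open pieces
that $P$ permutes transitively with finite stabilizers. The image of one piece
is a compact set whose translates cover $M\setminus\{x\}$. If
$Q\subset M\setminus\{x\}$ is compact, then $\pi^{-1}(Q)$ is compact and meets
only finitely many pieces, so $gQ$ meets $Q$ for only finitely many $g\in P$.
$\square\smallskip$

\begin{lemma}\label{lem;conical}
If an end $\xi$ belongs to no straight line, then $\pi(\xi)$ is a conical limit
point.
\end{lemma}

{\it Proof. } Let $g_0e,g_1e,\dots$ be the edges of the ray from $v$ to $\xi$.
No tail of this ray is straight, so the path $(g_{n-1}e,g_ne,g_{n+1}e)$ fails to
be straight for infinitely many $n$. Let $n$ run through a sequence of such
indices along which $g_n^{-1}\xi\to\alpha$ and $g_n^{-1}v\to\beta$ in $Z$. Then
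$g_n^{-1}\pi(\xi)\to\pi(\alpha)$. Since $g_nv\to\xi$, Lemma
\ref{lem;convergence} applied to $(g_n^{-1})$ gives $g_n^{-1}y\to\pi(\beta)$ for
all $y\neq\pi(\xi)$. We must show that $\pi(\alpha)\neq\pi(\beta)$.

The ray from $g_n^{-1}v$ to $g_n^{-1}\xi$ runs through $e$, so $\alpha\in U(e)$
and $\beta\in U(\bar e)$. If $\pi(\alpha)=\pi(\beta)$, there is therefore a
straight line from $\beta$ to $\alpha$ through $e$. Let $a$ and $b$ be the edges
that precede and follow $e$ on it. For large $n$ we have
$g_n^{-1}v\in U(\bar a)$ and $g_n^{-1}\xi\in U(b)$, so the ray runs through
$a$, $e$ and $b$. Then $(g_{n-1}e,g_ne,g_{n+1}e)=(g_na,g_ne,g_nb)$ is straight,
contrary to the choice of $n$. $\square\smallskip$

\vskip .3cm

{\it End of the proof of Theorem \ref{theo;main}. } By Lemmas
\ref{lem;convergence}, \ref{lem;parabolic} and \ref{lem;conical}, $\G$ is a
geometrically finite convergence group on $M$. Its bounded parabolic points are
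those of Lemma \ref{lem;parabolic}. They form at most $|S|+1$ orbits, and their
stabilizers are finitely generated. By Theorem \ref{theo;yaman}, $\G$ is
relatively hyperbolic with boundary $M$, and $H$, the stabilizer of $\pi(v)$, is
a maximal parabolic subgroup. Lemma \ref{lem;hausdorff} and Proposition
\ref{prop;topology} give the required properties of the boundary. $\square$

\vskip .3cm

The simplest example is classical. Take $H=\langle s\rangle$ infinite cyclic and
$S=\{s,s^{-1}\}$. Then $\G$ is the Fuchsian group generated by $s:z\mapsto z+2$
and $t:z\mapsto -1/z$. Its two cusps have stabilizers $\langle s\rangle$ and
$\langle ts\rangle$, and $M$ is the circle at infinity of the hyperbolic plane.
For a general $H$, the element $ts$ has infinite order whatever the order of
$s$, which is why torsion causes no difficulty.

\end{document}
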